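\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\medskip}

\begin{document}

\title{Repeated Mesh Updates Below the Scan Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \defn{mesh update} replaces the value at each vertex of a mesh by a weighted
sum of the values around it. With a good layout, one update costs about as many
memory transfers as one scan. Iterative solvers and time-stepping codes perform
long runs of updates, however, and $T$ updates need not cost $T$ scans.

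This paper shows that, after preprocessing, $T$ updates of any well-shaped
$d$-dimensional mesh with $n$ vertices take $O(nT)$ time and
$O(1+n/B+nT/(BM^{1/(2d-1)}))$ memory transfers, where $B$ is the block size and
$M\ge B^2$ is the cache size. The weights are arbitrary elements of a field, the
mesh may be arbitrarily graded, and the answer is exact. A cache-oblivious
version costs one more sort and a factor of $T^{\epsilon}$. The algorithms
compress the traffic out of each region of the mesh into a few linear
combinations, whose number is governed by packings of short disjoint paths.

The paper then proves that programs over general semirings need
$\Omega(nT^{1-\epsilon}/(BM^{1/(2d-1)}))$ transfers, even if all precomputation
on the weights is free. For $d=2$, and for all bounded-degree planar graphs, the
exponent $1/3$ is achieved by a semiring program, so it is the optimal exponent
in that model. The previous exponent, due to Leiserson, Rao, and Toledo, was $1/4$.
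\end{abstract}

\section{Introduction}

A \defn{mesh} is a subdivision of a region of $\mathbb{R}^d$, $d\ge2$, into
simplices. We identify it with the graph $G$ formed by their corners and edges,
and we write $V$ for the vertex set and $n=|V|$. The mesh is \defn{well shaped}
if the aspect ratios of the simplices are bounded by a constant. Their sizes may
vary without limit, as they do when a mesh is refined near boundaries and
singularities.

Let $A$ be a matrix of weights whose nonzero entries lie on the diagonal or on
edges of $G$. It need not be symmetric. A \defn{mesh update} replaces a row
vector $x$ of vertex values by $xA$.

We measure cost in the \defn{disk-access machine (DAM) model}~\cite{AV}. A cache
holds $M$ words, each word holds one scalar or index, and a \defn{memory
transfer} moves a block of $B$ words between the cache and an unbounded disk. An
algorithm is \defn{cache-oblivious}~\cite{FLPR} if it does not know $M$ or $B$.
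We assume that $M\ge B^2$ and that $M$ exceeds a suitable constant. Sorting then
takes $O(\sort(n))$ transfers in either model, where
$\sort(n)=1+(n/B)(1+\log_M n)$.

Bender, Kuszmaul, Teng, and Wang~\cite{BKTW} lay out any well-shaped mesh so that
an update takes $O(1+n/B)$ transfers when $M=\Omega(B^d)$. This is optimal for one
update. The applications that motivate their work repeat the update many times
with the same weights. We therefore study the \defn{repeated-update problem},
which is to compute $xA^T$.

On a regular grid, one can load a cube of $M$ vertices and advance its middle by
$\Theta(M^{1/d})$ steps~\cite{HK,FS}. On a graded mesh this method breaks down,
because a vertex can have $2^{\Omega(\tau)}$ others within $\tau$ hops. Leiserson,
Rao, and Toledo~\cite{LRT} get around the difficulty by deleting a few
``blocking'' vertices and treating their values as unknowns. For $B=1$ they obtain
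$O(n+nT\log n/M^{1/4})$ transfers on planar graphs and
$O(n+nT\log n/M^{\Omega(1/d)})$ on well-shaped meshes. We know of no later
improvement to these bounds, and of no lower bound showing how far such
algorithms can go.

\subsection*{Results}

Throughout, $\kappa=2d-1$, and $\epsilon>0$ is an arbitrary constant. Hidden
constants depend on $d$, on $\epsilon$, and on the bound on the aspect ratio (or
on the density or degree, for graphs other than meshes).

Our main algorithm (Theorem~\ref{thm:main}) computes $xA^T$ on any well-shaped
mesh, over any field, in $O(nT)$ time and
\[
O\!\left(1+\frac nB+\frac{nT}{B\,M^{1/\kappa}}\right)
\]
memory transfers. The saving over repeated scanning is thus $M^{1/3}$ in two
dimensions and $M^{1/5}$ in three, however large the mesh. The layout has linear
size and is found in polynomial time. Given the layout, preprocessing the weights
takes $O(1+n/B)$ transfers and $O(nM^2)$ time. Neither step depends on $x$ or $T$.
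A cache-oblivious version (Theorem~\ref{thm:co}) uses
$O(\sort(n)+nT^{1+\epsilon}/(BM^{1/\kappa}))$ transfers.

The main idea is to replace blocking vertices by linear algebra. Consider the
generating function, in a variable $z$ that counts steps, of the walks that escape
from a region. Modulo $z^{\tau+1}$ this matrix factors through only
$O(\tau^{d-1})$ coordinates, no matter how large the region's boundary is. The
proof only needs to bound the number of \emph{disjoint} short escape paths. It
never needs a small set of vertices that meets all of them.

Our lower bound (Theorem~\ref{thm:lower}) is
$\Omega(nT^{1-\epsilon}/(BM^{1/\kappa}))$ transfers, in every dimension $d\ge2$.
It applies to programs that are correct over every semiring, commutative or not.
They may choose the layout, reassociate, recompute, and consult unlimited
precomputed tables. For bounded-degree planar graphs we give a program of this
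kind with exponent $1/3$ (Theorem~\ref{thm:planar}), which settles the exponent
for two-dimensional meshes in that model.

For $d\ge3$ the two exponents agree but the models differ, since our algorithm
subtracts and divides. Semiring programs cannot beat its exponent, but we do not
prove that other algorithms over a field cannot. All arithmetic in this paper is
exact, and we make no claim about rounding errors.

\section{Low-Density Graphs and Overlapping Covers}

In this section we review the one geometric property of meshes that our algorithms
use. We then cover a mesh by cache-sized regions from which few short disjoint
paths escape.

\subsection*{Low Density}

Draw a graph in $\mathbb{R}^d$ with distinct vertices and straight edges, which may
cross. The drawing has \defn{low density} (see~\cite{HQ}) if, for every $s$, each
ball of radius $s$ meets $O(1)$ edges of length at least $s$. Such a graph has
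bounded degree.

A well-shaped mesh has low density. Indeed, if an edge of length at least $s$ meets
the ball at a point $p$, shrink a simplex containing the edge toward $p$ until its
diameter is $s$. The result has volume $\Omega(s^d)$ and lies in both the simplex
and the concentric ball of radius $2s$. Hence only $O(1)$ simplices arise.

Consider an annulus with center $c$ and radii $R$ and $R+\rho$. A path
\defn{crosses} it if one vertex of the path is within distance $R$ of $c$ and
another is at distance at least $R+\rho$. The next lemma is a form of the
length--volume argument behind geometric separators~\cite{MTTV}.

\begin{lemma}\label{lem:annulus}
In a low-density graph, any $k$ edge-disjoint paths that cross an annulus with
$R\le20\rho$ have $\Omega(k^{d/(d-1)})$ edges in total. In particular, only $O(1)$
single edges cross it.
\end{lemma}

\begin{proof}
Let $D$ be the ball of radius $21\rho$ about $c$, and cap every edge length at
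$\rho$. For $s\le\rho$, covering $D$ by balls of radius $s$ shows that it meets
$O((\rho/s)^d)$ edges of length at least $s$. So the $i$th longest edge meeting $D$
has capped length $O(\rho\, i^{-1/d})$. On each crossing path, the edges meeting $D$
have total capped length at least $\rho$. If the paths have $N$ edges in all, then
$k\rho=O(\rho\sum_{i\le N}i^{-1/d})=O(\rho N^{1-1/d})$. For single edges take $N=k$.
\end{proof}

\subsection*{Overlapping Covers}

A \defn{cell} is a pair of vertex sets $X_i\subseteq Y_i$. Its \defn{boundary}
$\partial_i$ consists of the vertices outside $Y_i$ that have a neighbor in $Y_i$.
An ordered pair of cells $(i,j)$ is a \defn{contact} if $X_j$ meets
$Y_i\cup\partial_i$. An \defn{$m$-cover} is a family of cells whose sets $X_i$
(possibly empty) partition $V$, such that
\begin{itemize}
\item there are $O(n/m)$ cells and $O(n/m)$ contacts,
\item $|Y_i|=O(m)$ for every $i$, and
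\item any $k$ vertex-disjoint paths from $X_i$ to $\partial_i$ have
      $\Omega(k^{d/(d-1)})$ edges in total.
\end{itemize}

We build the cells from small scales to large. Each finished cell leaves behind a
\defn{token}, around which later cells cut a hole. Vertices have weight $1$ and
tokens have weight $m/2$. Both are \defn{live} until they are removed.

\algbox{{\sf BuildCover}$(G,m)$

\smallskip
Start with $\rho$ smaller than the distance between any two vertices. Repeat the
following phase, doubling $\rho$ each time.
\begin{enumerate}
\item \emph{Choose centers} --- Call a live vertex or token \defn{heavy} if the live
weight within distance $\rho$ of it is at least $m$. Choose as centers a maximal set
of heavy objects at pairwise distances greater than $2\rho$. If $\rho$ is at least
the diameter of $V$, instead choose one arbitrary vertex, and make this phase the last.
\item \emph{Make cells} --- For each center $c_i$, put $\rho_i=\rho$, and let $P_i$ be
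the set of live tokens within $40\rho_i$ of $c_i$. Assign each live vertex that is
within $16\rho$ of some center to the set $X_i$ of one such center. Let $Y_i$ consist
of all vertices of $G$ that are within $17\rho_i$ of $c_i$ and farther than
$15\rho_k$ from $c_k$ for every $k\in P_i$.
\item \emph{Leave tokens} --- Remove the assigned vertices and all tokens within
$2\rho$ of a center. Then place a new token $i$ at each center $c_i$.
\end{enumerate}}

\begin{theorem}[Overlapping Covers]\label{thm:cover}
For a low-density graph and $2\le m\le n$, {\sf BuildCover} finds an $m$-cover in
polynomial time.
\end{theorem}

\begin{proof}
We begin by counting cells. In any phase but the last, the balls of radius $\rho$
about the centers are disjoint, each holds weight at least $m$, and all of this
weight is removed. Each cell therefore lowers the live weight by at least $m/2$,
and there are at most $2n/m+1$ cells. Skipping the phases that have no center makes
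the running time polynomial.

At the start of a phase, every ball of radius $40\rho$ holds live weight $O(m)$.
This is clear in the first phase. In a later phase, the survivors of the previous
phase were not heavy in it, so those in any ball of radius $\rho/4$ weigh less than
$m$. The tokens created in the previous phase are more than $\rho$ apart. The claim
follows by packing, and it implies $|P_i|=O(1)$.

Every vertex of $X_i$ is within $16\rho_i$ of $c_i$ and farther than $16\rho_k$ from
$c_k$ for all $k\in P_i$. Thus $X_i\subseteq Y_i$, and a path from $X_i$ to
$\partial_i$ crosses one of $1+|P_i|$ annuli. A constant fraction of any family of
such paths cross the same annulus, so Lemma~\ref{lem:annulus} gives the third property.

The other bounds rest on the following observation.
\begin{quote}
$(*)$ If token $k$ was removed before the start of a phase, then some token $l$ is
live at the start of that phase, and the ball of radius $18\rho_k$ about $c_k$ lies
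in the ball of radius $13\rho_l$ about $c_l$.
\end{quote}
To see this, pass from $k$ to a token whose center removed it, and repeat until
reaching a live token $l$. The radii at least double at each step, so
$|c_k-c_l|\le4\rho_l$ and $18\rho_k\le9\rho_l$.

Define $Y_i^+\supseteq Y_i$ in the same way as $Y_i$, with $18$ and $14$ in place of
$17$ and $15$. Suppose that $v\in Y_i^+\cap X_k$, where cell $k$ comes from an earlier
phase than cell $i$. If token $k$ had been removed before the phase of $i$, the token
$l$ from $(*)$ would belong to $P_i$ and would exclude $v$ from $Y_i^+$. So token $k$
was live, and $k\in P_i$. Hence $Y_i^+$ is covered by the $O(m)$ live vertices near
$c_i$ and by $O(1)$ sets $X_k$, each of size $O(m)$. This proves the second property.

It remains to count contacts. An edge from $Y_i$ to a vertex outside $Y_i^+$ crosses
one of $O(1)$ annuli, so such edges give $O(1)$ contacts per cell. Now suppose that
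$v\in Y_i^+\cap X_k$. If $k$ comes from an earlier phase, then $k\in P_i$, as above.
If it comes from the same phase, the separation of the centers leaves $O(1)$ choices
of $k$. If it comes from a later phase, then $v$ is live at the start of that phase.
By $(*)$ token $i$ is then live as well, and so $i\in P_k$. Each case contributes
$O(n/m)$ pairs in total.
\end{proof}

\section{Exit Matrices and Skeletons}

In this section we show that everything that leaves a cell within $\tau$ steps can be
described by $O(\tau^{d-1})$ time series. Fix a field $\mathbb{F}$ and an integer
$\tau\ge2$. Let $m=\tau^\kappa$ and $\Ring=\mathbb{F}[z]/(z^{\tau+1})$, and let $(X,Y)$
be a cell of an $m$-cover, with boundary $\partial$.

\subsection*{Exit Matrices}

Using subscripts to select rows and columns, define matrices of power series
\[
R=\bigl((\Id-zA_{YY})^{-1}\bigr)_{XY},\qquad E=zR\,A_{Y\partial}.
\]
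Give a walk of length $t$ the value $z^t$ times the product of its weights. Then $R$
sums the walks from $X$ that stay in $Y$, and the \defn{exit matrix} $E$ sums the walks
from $X$ that end on first leaving $Y$.

A \defn{source} is a row vector $s\in\Ring^X$. To \defn{simulate} the cell on $s$,
perform $\tau$ updates within $Y$, adding in the coefficient of $z^t$ in $s$ at time $t$.
This produces the coefficients of $sR$ and $sE$, one degree at a time. It takes
$O(m\tau)$ time and $O(m)$ words beyond the source.

The following lemma combines the cover with a relation between minors and disjoint
paths that is known in control theory~\cite{vdW}.

\begin{lemma}\label{lem:minor}
Every $k\times k$ minor of $E$ is divisible by $z^e$ for some $e=\Omega(k^{d/(d-1)})$.
\end{lemma}

\begin{proof}
Let $I\subseteq X$ and $J\subseteq\partial$ have size $k$. The Schur complement formula gives
\[
\det\begin{pmatrix}\Id-zA_{YY}& zA_{YJ}\\ \Id_{IY}&0\end{pmatrix}
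=\pm\det(\Id-zA_{YY})\,\det E_{IJ},
\]
and $\det(\Id-zA_{YY})$ is an invertible power series. A nonzero term in the expansion
of the left side matches the bottom $k$ rows to the columns $I$. It matches the rows
$Y$ to the remaining columns by some bijection $\pi$. Iterating $\pi$ from the vertices
of $I$ traces $k$ vertex-disjoint paths to $J$, and each of their edges contributes a
factor $z$. Now apply the third property of a cover.
\end{proof}

\subsection*{Skeletons}

Represent elements of $\Ring$ by polynomials of degree at most $\tau$. If $f$ and $h$
are both divisible by $z^e$, then $(f/z^e)h=f(h/z^e)$, and we write $fz^{-e}h$ for this
element of $\Ring$.

\begin{theorem}[Skeleton of a Cell]\label{thm:skeleton}
There are sets $I\subseteq X$ and $J\subseteq\partial$ of a common size
$r=O(\tau^{d-1})$, matrices $U,L\in\Ring^{r\times r}$, and integers
$1\le e_1\le\dots\le e_r\le\tau$ with $e_k=\Omega(k^{1/(d-1)})$, such that the
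following holds over $\Ring$. Put
\[
F=E_{XJ}\,U,\qquad H=L\,E_{I\partial},\qquad
\Delta=\operatorname{diag}(z^{e_1},\dots,z^{e_r}).
\]
Then column $k$ of $F$ and row $k$ of $H$ are divisible by $z^{e_k}$, and
$E=F\Delta^{-1}H$. The \defn{skeleton} $(I,J,U,L,\Delta)$ occupies $O(m)$ words and can
be computed in $O(m)$ space and $O(m^3)$ time.
\end{theorem}

\begin{proof}
Run Gaussian elimination over $\mathbb{F}[[z]]$, starting from $E^{(0)}=E$. At step $k$,
stop if $E^{(k-1)}$ is divisible by $z^{\tau+1}$. Otherwise choose as pivot an entry
$(i_k,j_k)$ of least order in $z$, and write it as $z^{e_k}u_k$ with $u_k$ invertible.
Let $F_k$ be the pivot column and $H_k$ the pivot row divided by $u_k$. Both are
divisible by $z^{e_k}$, and hence so is
\[
E^{(k)}=E^{(k-1)}-F_k\,z^{-e_k}H_k .
\]
The exponents are therefore nondecreasing, and $e_1\ge1$ because $z$ divides $E$. The
product of the first $k$ pivots is, up to sign, a minor of $E$. By Lemma~\ref{lem:minor},
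\[
ke_k\ge e_1+\dots+e_k=\Omega(k^{d/(d-1)}).
\]
This bounds $e_k$ from below and shows that we stop after $r=O(\tau^{d-1})$ pivots.

Let $I$ and $J$ be the pivot rows and columns. The identities
\begin{equation}\label{eq:UL}
F_k=E_{Xj_k}-\sum_{l<k}F_l\,\frac{H_l(j_k)}{z^{e_l}},\qquad
u_kH_k=E_{i_k\partial}-\sum_{l<k}\frac{F_l(i_k)}{z^{e_l}}\,H_l
\end{equation}
express $F_k$ inductively as a combination of the columns $J$ of $E$, and $H_k$ as a
combination of the rows $I$. They define $U$ and $L$. The stopping rule gives
$E=F\Delta^{-1}H$ over $\Ring$.

We turn to the computation. It can be done in $\Ring$: each quotient by $z^{e_l}$,
including $u_l$, is then known modulo $z^{\tau+1-e_l}$, and it is only used to scale a
vector divisible by $z^{e_l}$. We store just the current skeleton, which takes
$O(r^2\tau)=O(m)$ words. Row $v$ of the current matrix $E^{(k)}$ equals $sE$, where $s$
is the unit vector at $v$ minus the source $(E_{vJ}U)\Delta^{-1}L$ on $I$. Two
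simulations and $O(r^2\tau^2)=O(m\tau)$ further operations thus reveal an entry of least
order in that row. Trying every row finds the next pivot in $O(m^2\tau)$ time. By
(\ref{eq:UL}), extending $U$ and $L$ needs only the entries of $E$ that lie in both a
pivot row and a pivot column, and $O(r)$ simulations supply these. The total time is
$O(rm^2\tau)=O(m^3)$.
\end{proof}

\section{Repeated Mesh Updates}

In this section we use skeletons to perform $\tau$ updates at the cost of $O(1)$ scans.
We then make the algorithm cache-oblivious, and we give a subtraction-free algorithm for
planar graphs.

\subsection*{Epochs}

Take an $m$-cover with $m=\tau^\kappa\le n$. From now on a subscript $i$ on a matrix
names its cell, and we pad with zeros so that all vertex indices range over $V$. For each
contact $(i,j)$ define the \defn{coupling matrix}
\[
C_{ij}=(\Delta_i^{-1}H_i)\,F_j .
\]
For any other pair this product is zero. A coupling matrix has $O(\tau^{d-1})$ rows and
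columns, so it occupies $O(m)$ words. Write $f[t]$ for the coefficient of $z^t$ in $f$.
Column $k$ of $C_{ij}$ inherits the factor $z^{e_k}$ from $F_j$. Hence $C_{ij}[0]=0$, and
\begin{equation}\label{eq:sparse}
\text{for $l<2q$, only the first $O(q^{d-1})$ columns of $C_{ij}[l]$ can be nonzero.}
\end{equation}

The layout is as follows. Vectors are stored in the order $X_1,X_2,\dots$. Each cell has a
contiguous record containing its skeleton, the weighted graph on $Y_i\cup\partial_i$, and
the positions of those vertices in the vector. For each contact and each power of two
$q\le\tau$, the nonzero columns of $C_{ij}[q],\dots,C_{ij}[2q-1]$ are stored together.
The total size is $O(n)$.

The algorithm keeps a vector $y_j$ of $O(\tau^{d-1})$ polynomials for each cell, stored in
order of degree. Coefficients outside the range $0,\dots,\tau$ are ignored.

\algbox{{\sf Epoch}$(x)$
\begin{enumerate}
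\item \emph{Compress} --- Simulate each cell $j$ on the restriction of $x$ to $X_j$.
Record the exits at $J_j$ and multiply by $U_j$. Initialize $y_j$ to the result, $xF_j$.
\item \emph{Couple} --- For $t=1,\dots,\tau$, for each power of two $q$ dividing $t$, and
for each contact $(i,j)$, add $\sum_{l=q}^{2q-1}y_i[t'-l]\,C_{ij}[l]$ to $y_j[t']$ for all
$t\le t'<t+q$.
\item \emph{Expand} --- Simulate each cell $j$ on the restriction of $x$ to $X_j$ again.
Also, for each contact $(i,j)$, simulate cell $i$ on the source $y_i\Delta_i^{-1}L_i$,
placed on $I_i$, and feed its exits in $X_j$ step by step into a simulation of cell $j$.
After each of these simulations of a cell $j$, add its values at time $\tau$ to the output
vector.
\end{enumerate}}

We bound the cost first and prove correctness afterward.

\begin{lemma}\label{lem:cost}
Let $\tau=\lfloor cM^{1/\kappa}\rfloor$ for a small enough constant $c>0$. Then {\sf Epoch}
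takes $O(n\tau)$ time and $O(n/B)$ memory transfers. The skeletons and coupling matrices
can be computed from the rest of the layout in $O(nM^2)$ time and $O(n/B)$ transfers.
\end{lemma}

\begin{proof}
Steps 1 and 3 consist of $O(n/m)$ tasks, each of which reads $O(1)$ arrays of $O(m)$ words
and runs in cache for $O(m\tau)$ time. In Step~3 we accumulate all results for cell $j$ in
cache. We then read and rewrite the output on $X_k$ once for each contact $(j,k)$.

By (\ref{eq:sparse}), round $(t,q)$ of Step~2 touches $O(q^d\tau^{d-1})$ words per contact.
They lie in $O(1)$ contiguous ranges, and the round performs $O(q)$ operations per word.
There are at most $\tau/q$ rounds for each $q$, and since $d\ge2$,
\begin{equation}\label{eq:volume}
\sum_{q}\frac{\tau}{q}\;q^d\tau^{d-1}=O(\tau^{2d-1})=O(m).
\end{equation}
Each contact thus costs $O(m\tau)$ time and $O(\tau+m/B)$ transfers. The latter is
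$O(m/B)$, because $B\tau\le M^{5/6}=O(m)$.

Theorem~\ref{thm:skeleton} computes each skeleton in cache. To obtain row $k$ of $C_{ij}$,
simulate cell $i$ on row $k$ of $L_i$, keeping it $e_k$ steps ahead of a simulation of cell
$j$ that receives its exits. Record the exits at $J_j$ and multiply by $U_j$. All rows are
computed with one load of the two cells.
\end{proof}

\begin{lemma}\label{lem:correct}
{\sf Epoch}$(x)$ returns $xA^\tau$.
\end{lemma}

\begin{proof}
Let $R=\sum_iR_i$ and $E=\sum_iE_i$. A walk from $X_i$ either stays in $Y_i$ or leaves it
for a first time, so $(\Id-zA)^{-1}=R+E(\Id-zA)^{-1}$. Since $z$ divides $E$, it follows
that over $\Ring$,
\begin{equation}\label{eq:walks}
\sum_{t=0}^{\tau}xA^tz^t=sR,\qquad\text{where } s=x+xE+\dots+xE^\tau .
\end{equation}
Put $y_j=sF_j$. From $s=x+sE$ and Theorem~\ref{thm:skeleton} we get
$s=x+\sum_iy_i\Delta_i^{-1}H_i$. Therefore
\[
y_j=xF_j+\sum_iy_iC_{ij},\qquad
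sR=\sum_jxR_j+\sum_{\text{contacts }(i,j)}y_i\Delta_i^{-1}H_iR_j .
\]
Step~2 evaluates the first equation. The term $y_i[t'-l]\,C_{ij}[l]$ with $q\le l<2q$ and
$l\le t'$ is added exactly once, when $t=q\lfloor t'/q\rfloor$. Iteration $t$ reads only
coefficients of degree less than $t$, and by induction these are already final. Step~3
evaluates the second equation and keeps the coefficient of $z^\tau$.
\end{proof}

\begin{theorem}[Repeated Updates]\label{thm:main}
Let $G$ be a well-shaped mesh, or any low-density graph, in $\mathbb{R}^d$, with weights
in a field. After preprocessing that is independent of $x$ and $T$, the vector $xA^T$ can
be computed in $O(nT)$ time, $O(n)$ space, and $O(1+n/B+nT/(BM^{1/(2d-1)}))$ memory
transfers.
\end{theorem}

\begin{proof}
Choose $\tau$ as in Lemma~\ref{lem:cost}. If $n<m$, the graph fits in cache. Otherwise run
$\lceil T/\tau\rceil$ epochs. If the last has only $t<\tau$ steps, run it with all
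coefficients above degree $t$ discarded, which takes $O(nt)$ time, and keep the values at
time $t$.
\end{proof}

\subsection*{Cache-Oblivious Updates}

When $M$ is unknown, we apply {\sf Epoch} recursively to its own simulations.

\begin{theorem}\label{thm:co}
Given $T$, a weighted graph as in Theorem~\ref{thm:main} can be preprocessed into $O(n)$
words, without knowledge of $M$ or $B$, so that $xA^T$ can be computed cache-obliviously
with $O(\sort(n)+nT^{1+\epsilon}/(BM^{1/(2d-1)}))$ memory transfers.
\end{theorem}

\begin{proof}
Each simulation, or coupled pair of simulations, in {\sf Epoch} is itself a repeated-update
problem with $\tau$ steps and $O(m)$ vertices. For a coupled pair, take disjoint copies of
the two cells and direct the exits of the first into the second. A time-dependent source at
a vertex becomes the initial values on a directed path of $\tau$ unit-weight edges leading
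into that vertex. Exits are recorded on similar paths leading out. These paths add
$O(\tau^d)=O(m)$ vertices. If we shift one copy slightly and draw the paths very short, the
density grows by only a constant factor. Call these the \defn{local problems} of the epoch.

Let $b=1+\lceil T^{\epsilon/2}\rceil$. A call that must perform $t$ updates on $n'$ vertices
works as follows. If $t=1$, it uses $O(1)$ sorts. Otherwise, if $n'>t^\kappa$, it runs one
epoch with $\tau=t$, and if $n'\le t^\kappa$, it treats its whole input as one local problem.
Each local problem is solved by at most $b$ consecutive recursive calls of
$\lfloor t/b\rfloor$ or $\lceil t/b\rceil$ steps. The recursion has constant depth, so the
densities stay bounded, and the calls at depth $j$ have $O(nb^j)$ vertices in total. Calls of
equal length on the same graph share their tables. A local problem, with all its descendants,
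therefore needs space linear in its size. We allocate this space contiguously, in order of
execution.

Apart from its local problems, an epoch moves data, adds, and multiplies polynomials of
degree $O(t)$. In Steps~1 and~3, and in each of the $O(t)$ rounds of Step~2, we use $O(1)$
sorts to put operands side by side and to collect results. By (\ref{eq:volume}), the sorted
arrays have total size $O(n')$. Multiplying polynomials by recursive halving costs
$O(1/B+t/(BM))$ amortized transfers per operand word. The call itself thus costs
$O(t+\sort(n')+n't/(BM))$, where the first term is present only if $n'>t^\kappa$.

Say that a call is \emph{large} if $n'>cM$, for a small constant $c$. For a large call the
first term is $O(n'/B)$. A local problem on at most $cM$ vertices is loaded once and solved
in cache, so these problems cost their large parent $O(n'/B)$ altogether. If the root is not
large, it costs $O(1+n/B)$. Otherwise it suffices to sum over the large calls.

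The root contributes $O(\sort(n)+nT/(BM))$. The parent of a call at depth $j\ge1$ performs at
most $2T/b^{j-1}$ steps, so the call has $n'=O((T/b^{j-1})^\kappa)$. If the call is large,
this gives $b^j=O(bT/M^{1/\kappa})$ and $\sort(n')=O((n'/B)\log T)$. The large calls at depth
$j$ therefore cost $O(nbT\log T/(BM^{1/\kappa}))$ in total, and $b\log T=O(T^\epsilon)$.
\end{proof}

\subsection*{Planar Graphs}

For planar graphs we can do without subtraction, division, and commutativity. We use two
known facts. First, any $k$ consecutive breadth-first layers of a planar graph induce a
subgraph of treewidth $O(k)$; see~\cite{Baker,RS}. Second, the vertices of a bounded-degree
graph of treewidth at most $k$ can be partitioned into bags of size $O(k)$, indexed by a tree
of bounded degree, so that every edge lies within a bag or joins adjacent bags~\cite{DW}.

\begin{theorem}\label{thm:planar}
On a bounded-degree planar graph with weights in any semiring, there is a layout on which
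$xA^T$ can be computed with $O\bigl((1+T/M^{1/3})\min\{n,\sort(n)\}\bigr)$ memory transfers.
\end{theorem}

\begin{proof}
Let $\tau=\lfloor cM^{1/3}\rfloor$. We show how to perform up to $\tau$ updates. Group the
breadth-first layers into strips of $\tau$ layers, taking the components one after another.
The \emph{window} of a strip is its union with the two adjacent strips. A walk of length at
most $\tau$ from a strip stays in its window. By linearity we may treat each window
separately, with $x$ restricted to its strip. Distributing $x$ and summing the results costs
$O(\min\{n,\sort(n)\})$ transfers. Windows with at most $\tau^3$ vertices are solved in cache
during one scan.

A window with $n'>\tau^3$ vertices has a tree of bags of size $O(\tau)$. Root the tree.
Working upward, mark $O(n'/\tau^3)$ bags so that each unmarked component holds at most
$\tau^3$ vertices. Then mark the lowest common ancestors of marked bags, which at most doubles
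their number. Each unmarked component now has at most two marked neighbors. Make every marked
bag and every unmarked component a cell, with $X_i=Y_i$. These $O(n'/\tau^3)$ cells form a tree
of bounded degree, and the set $S_i$ of vertices of $X_i$ with a neighbor in another cell has
size $O(\tau)$.

Define $R$ and $E$ as sums over walks. Then (\ref{eq:walks}) holds over any semiring. Write
$s=x+y$ with $y=xE+\dots+xE^\tau$. The vector $y$ is supported on the sets $S_j$, and its
restrictions satisfy
\[
y_j=g_j+\sum_iy_iC_{ij},\qquad g_j=(xE)_{S_j},\qquad C_{ij}=E_{S_iS_j}.
\]
Each $C_{ij}$ occupies $O(\tau^3)$ words and is divisible by $z$. Simulation in cache yields
all $g_j$ and $C_{ij}$.

Solve this system by elimination~\cite{Carre}. A leaf $i$ with parent $p$ satisfies
$y_i=(g_i+y_pC_{pi})C_{ii}^*$, where $C^*=\Id+C+\dots+C^\tau$. Substituting this expression
changes only $g_p$ and $C_{pp}$, and leaves $C_{pp}$ divisible by $z$. Eliminate up to the root,
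substitute back down, and simulate every cell to obtain $(x+y)R$. In all there are
$O(n'/\tau^3)$ tasks, each on $O(1)$ arrays of $O(\tau^3)$ words. They cost $O(n'/B)$ transfers.
\end{proof}

\section{Lower Bounds for Repeated Updates}

In this section we show that semiring programs cannot improve the exponent $1/\kappa$. We
reduce a program to a schedule of subwalks, construct a hard mesh, and show that a cheap
schedule misses some walk in it.

\subsection*{Semiring Programs}

A \defn{semiring program} is a fixed sequence of memory transfers and of copies, additions, and
multiplications of words in cache. It may depend on $G$, $T$, $M$, and $B$. Initially the cache
is empty. The disk holds the entries of $x$ and any number of semiring expressions in the entries
of $A$, in any arrangement. The program must compute $xA^T$ over every semiring. In particular, it
must do so when the inputs are noncommuting variables and words are polynomials with nonnegative
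integer coefficients. The monomials of the output then correspond to the walks of length $T$.

Cut the program into \defn{segments} of $\lfloor M/B\rfloor$ transfers. The \defn{type} of a walk
is the triple consisting of its first vertex, its last vertex, and its length. Suppose that each
segment $\sigma$ is given a set $\Sigma_\sigma$ of types. A \defn{parse} of a walk cuts it into
consecutive \defn{pieces} and assigns segments to the pieces, in nondecreasing order, so that the
type of each piece belongs to the set of its segment.

\begin{lemma}\label{lem:parse}
For any semiring program there are sets $\Sigma_\sigma$ of size at most $2M$ such that every walk
of length $T$ has a parse.
\end{lemma}

\begin{proof}
The \emph{inputs} of a segment are the at most $2M$ words that are in cache when it starts or are
read during it. Fix a derivation of the monomial of a walk. It starts from an entry of $x$ and
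multiplies it on the right by a sequence of subwalks, in program order. A factor applied during
segment $\sigma$ is a product of monomials taken from inputs of $\sigma$. Take the nonconstant ones
among these monomials as the pieces, and let $\Sigma_\sigma$ contain all the types that arise.

Suppose that an input supplies the piece $\pi$ of an output monomial $\alpha\pi\gamma$. Nothing
cancels, so $\alpha\pi'\gamma$ occurs in the same output for every monomial $\pi'$ of that input.
Thus $\pi'$ is a walk of the same type as $\pi$, and each input accounts for at most one type.
\end{proof}

\subsection*{A Hard Mesh}

Let $b$ be a large even integer and $g\ge1$ an integer bounded by a constant. Put $\tau=b^{dg}$
and $h=(d-2)g$, so that $b^{hd}=\tau^{d-2}$. Let $N$ be a multiple of $\tau$.

We first describe an auxiliary graph $\Gamma$. For $0\le i\le h$, its \defn{level $i$} is the grid
on $\{0,\dots,Nb^i-1\}^d$. A vertex $p$ of level $i\ge1$ is joined to its \defn{parent}
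$\lfloor p/b\rfloor$ in level $i-1$. From each vertex of level $h$ hangs a \defn{tail}, which is a
path of $\tau$ edges. For $d=2$ this is just one grid with tails. A \defn{tile} is an aligned cube
of side $\tau$ within a level. The \defn{route} from one vertex to another in the same level is the
shortest grid path that corrects the coordinates in the order $1,\dots,d$.

\begin{lemma}\label{lem:mesh}
There is a mesh $G$ with $O(N^d\tau^{d-1})$ vertices and with aspect ratio bounded in terms of $d$
alone, and a map from the vertices and edges of $\Gamma$ to vertices and nonempty walks of $G$,
such that:
\begin{itemize}
\item each vertex of $G$ occurs $O(b^d)$ times in the images of edges;
\item the image of a level-$0$ edge or a tail edge has length $O(1)$, and the image of a parent
edge or of a route within a tile has length $O(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
We draw $\Gamma$ in $[0,N]^d$ so that coarse levels stay away from fine ones. Let $\beta=3b$. Write
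a coordinate of a level-$i$ vertex as $a_0b^i+a_1b^{i-1}+\dots+a_i$, with $0\le a_l<b$ for $l\ge1$,
and draw it at
\[
a_0+\sum_{l=1}^{i}(b+a_l)\beta^{-l}\ \in\ \beta^{-i}\mathbb{Z}.
\]
Draw the grid edges straight. Draw each parent edge from level $i$ by correcting one coordinate at a
time. Both kinds of edge run along axis-parallel lines of the lattice $\beta^{-i}\mathbb{Z}^d$. A
parent edge has length $O(\beta^{1-i})$, and a route within a tile has length at most
$d\tau/b^i=O(\tau\beta^{-i})$. For a level-$h$ vertex drawn at $p$, let
$p^*=p+(\beta^{-h}/2)(1,\dots,1)$, and draw the $k$th vertex of its tail at $p^*+2^{-k}(p-p^*)$.

Let $Z$ be the set of the points $p^*$. Let $K$ be the union of the axis-parallel lines through the
level-$h$ vertices. Define the $1$-Lipschitz function
\[
\phi(p)=\min\bigl\{\beta^{-h}+\dist(p,K),\ \ 2^{-\tau}\beta^{-h}+\dist(p,Z)\bigr\}.
\]
On the $k$th edge of a tail, $\phi=\Theta(2^{-k}\beta^{-h})$. On the grid edges and parent edges of
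level $i$,
\begin{equation}\label{eq:size}
\beta^{-i}/3\le\phi=O(\beta^{1-i}).
\end{equation}
The upper bound holds because these edges stay within $O(\beta^{1-i})$ of $K$. The lower bound is
immediate for $i=h$. If $i<h$, then $d\ge3$, and every coordinate of a level-$h$ vertex or of a point
of $Z$ is at distance at least $\beta^{-i}/3$ from $\beta^{-i}\mathbb{Z}$. A point of $K\cup Z$ has at
least $d-1$ such coordinates, while a point of the edge has at least $d-1$ coordinates in
$\beta^{-i}\mathbb{Z}$. The two sets of coordinate positions intersect, which proves (\ref{eq:size}).

Subdivide $[0,N]^d$ dyadically until the diameter of each cube is at most one tenth of the value of
$\phi$ at its center. Each final cube has diameter $\Theta(\phi)$ at all of its points, and touching
cubes differ in size by a factor of at most two. Such a balanced subdivision has a triangulation with
$O(1)$ simplices per cube and aspect ratio bounded in terms of $d$~\cite{BEG}. This is $G$. Its size
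is $O(\int\phi^{-d})=O(N^d\beta^{hd}+|Z|\tau)=O(N^d\tau^{d-1})$.

Map each vertex of $\Gamma$ to a corner of a cube containing it. Map each edge to a simple path
inside the cubes that its drawing meets, or to a step out and back if its two ends have the same
image. A line segment of length $a$ on which $\phi\ge s$ meets $O(1+a/s)$ cubes, which gives the
bounds on lengths. If the image of an edge contains $v$, then its drawing has a point $p$ with
$|p-v|=O(\phi(p))$ and $\phi(p)=\Theta(\phi(v))$. This allows $O(1)$ tail edges and, by
(\ref{eq:size}), $O(\beta^d)$ edges from each of the $O(1)$ levels.
\end{proof}

From now on, the length of an edge of $\Gamma$ is the length of its image. Given a parse of the image
of a walk, move each cut back to the most recent vertex of the original walk, and drop empty pieces.
The type of a new piece is determined by the old type and by the directed edges and offsets at which
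its two cuts lay. We may therefore work entirely in $\Gamma$, with sets $\Sigma_\sigma$ of size at most
\[
\mu=O(Mb^{2d}).
\]

\subsection*{Random Tours}

Let $s_j=\tau b^j$, where $j=O(1)$. A \defn{box} of height $j$ is an aligned cube of side $s_j$ in
level $0$, together with all of its descendants and their tails. For $j\ge1$ it consists of $b^d$
\defn{subboxes} of height $j-1$. All random choices below are uniform and independent.

A \defn{link} in a box of height $j$ follows the route between two random level-$0$ vertices of the
box and then \defn{pauses}: it goes back and forth along one edge a random number of times between $1$
and $s_j$. The edge is taken from a fixed perfect matching of the box's level-$0$ cube.

A \defn{tour} of a box $Q$ of height $j$ begins and ends with a link in $Q$. Between the links it does
the following.
\begin{itemize}
\item If $j=0$, choose a level-$h$ vertex $c$ of $Q$. Let $q_0$ be the end of the first link and
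$q_0'$ the start of the last. For $1\le i\le h$, choose $q_i$ and $q_i'$ in the tile that contains the
level-$i$ ancestor of $c$. For $i=0,\dots,h-1$, take the route from $q_i$ to the parent of $q_{i+1}$
and step down to $q_{i+1}$. Take the \defn{inbound route} from $q_h$ to $c$, go down the tail of $c$ to
a random depth between $1$ and $\tau$, return, and take the \defn{outbound route} from $c$ to $q_h'$.
For $i=h-1,\dots,0$, step up to the parent of $q'_{i+1}$ and take the route to $q'_i$.
\item If $j\ge1$, choose subboxes $Q_1,\dots,Q_b$, with replacement, and follow tours $W_1,\dots,W_b$
of them. Join consecutive parts by routes in level $0$.
\end{itemize}
By Lemma~\ref{lem:mesh}, the maximum length $\lambda_j$ of a tour satisfies $\lambda_0=O(\tau)$ and
$\lambda_j\le b\lambda_{j-1}+O(bs_j)$. Hence $\lambda_j=O(bs_j)$.

Tours are spread out. A route between independent random points of cubes of side at least $s$ visits
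any given vertex with probability at most $ds^{1-d}$, because a visit on a specified leg fixes $d-1$
independent coordinates. A link of height $j$ thus makes $O(s_j^{1-d})$ expected visits to any vertex.
Let $\nu_j$ be the largest expected number of visits that a tour of height $j$ makes to one vertex.
The ends of each route in a tour of height $0$ are, given their tiles, independent and uniform in cubes
of side at least $\tau/b$, so $\nu_0=O((b/\tau)^{d-1})$. Also
$\nu_j\le b^{1-d}\nu_{j-1}+O(bs_j^{1-d})$. Hence
\begin{equation}\label{eq:visits}
\nu_j=O(b^{d-1}s_j^{1-d}).
\end{equation}

Let $S$ be an interval of segments. A tour is \defn{traversed} during $S$ if some subwalk that starts
in its first link and ends in its last link has a parse using only segments of $S$. Let $w_Q(S)$ be the
number of types in $\Sigma_\sigma$ whose first vertex is in $Q$, summed over $\sigma\in S$. Put
\[
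\theta_j=\frac{\tau^\kappa}{b^{4d+1}}\left(\frac{b^{d+1}}{16}\right)^{j}
\ \le\ \frac{s_j^\kappa}{b^{4d+1}} ,
\]
where the inequality uses $d+1\le\kappa$.

\begin{lemma}\label{lem:tour}
Suppose that $b$ is large enough and $\theta_0\ge2\mu$. If $Q$ has height $j$ and $w_Q(S)\le\theta_j$,
then a tour of $Q$ is traversed during $S$ with probability at most $1/4$.
\end{lemma}

\begin{proof}
We use induction on $j$.

\emph{Height zero.} Fix vertices $u$ and $v$. We claim that the expected number of pairs consisting of
a visit to $u$ before the tail is entered and a visit to $v$ after it is left is $O((b/\tau)^{2d-2})$.
Given $c$, these two halves of the tour are independent. Also given $c$, each half makes
$O((b/\tau)^{d-1})$ expected visits to any vertex, not counting the inbound and outbound routes.
Averaged over $c$, each of these two routes visits any vertex with probability at most $d\tau^{1-d}$.
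This accounts for all pairs except those with $u$ on the inbound route and $v$ on the outbound route.

For such a pair, $c$ must lie in the tile of $u$, which has probability $b^{-hd}=\tau^{2-d}$. Given
this, $q_h$, $c$, and $q_h'$ are independent and uniform in the tile. If $u$ is on leg $k$ of the
inbound route, it fixes the first $k-1$ coordinates of $c$ and the last $d-k$ of $q_h$. If $v$ is on
leg $l$ of the outbound route, it fixes the first $l-1$ coordinates of $q_h'$ and the last $d-l$ of $c$.
For $k>l$ all $d$ coordinates of $c$ are fixed. For $k\le l$ there are $2d-2\ge d$ distinct fixed
coordinates. The probability is thus at most $d^2\tau^{-d}\tau^{2-d}$, and the claim follows.

In any traversal, some piece contains the last downward step in the tail. A vertex of the tail is
visited at most once in each direction, and such a visit determines $c$. We may count it as a visit to
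$c$, so the claim also bounds the expected number of possible pairs of ends for a piece of a given
type. Once the two ends and all choices other than the depth are fixed, at most one depth gives the
required length. A given type therefore fits such a piece with probability $O(b^{2d-2}\tau^{-\kappa})$.
A union bound over at most $\theta_0$ types finishes this case.

\emph{Long pieces.} Let $j\ge1$. Condition on $Q_1,\dots,Q_b$, and fix the first or last link of some
$W_a$. The part of the tour before this link, the part after it, and the number of repetitions in its
pause are independent. By (\ref{eq:visits}), each of the two parts makes $O(b^ds_{j-1}^{1-d})$ expected
visits to any vertex. For each pair of visits, at most one number of repetitions gives a prescribed
length. So a subwalk of a given type contains this whole link with probability
$O(b^{2d}s_{j-1}^{-\kappa})$. There are $2b$ such links and at most
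$\theta_j\le s_{j-1}^\kappa b^{-2d-2}$ relevant types. Except with probability $O(1/b)\le1/8$, no piece
can contain one of these links. In that case a traversal has a cut in each of them, and so it traverses
$W_1,\dots,W_b$ in order.

\emph{Waiting for subboxes.} Let $\sigma_0$ be the first segment of $S$. Let $\sigma_a$ be the first
segment such that $W_a$ is traversed during $[\sigma_{a-1},\sigma_a]$, or $\infty$ if there is none. If
the $W_a$ are traversed in order during $S$, then $\sigma_b\in S$. We show that this has probability at
most $1/8$.

Condition on the first $a-1$ subboxes and their tours, which determine $\sigma_{a-1}$. For each subbox
$Q'$, let $f(Q')$ be the first segment $f$ with $w_{Q'}([\sigma_{a-1},f])>\theta_{j-1}$, or $\infty$ if
there is none. Call step $a$ \emph{slow} if $\sigma_a\ge f(Q')$ for at least half of the subboxes. With
probability at least $1/2$, we have $f(Q_a)\ge f(Q')$ for at least half of them. Given $Q_a$, the
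inductive hypothesis shows that $\sigma_a\ge f(Q_a)$ with probability at least $3/4$. Each step is
therefore slow with conditional probability at least $3/8$. For large $b$, a Chernoff bound shows that
at least $b/4$ steps are slow with probability at least $7/8$.

If $\sigma_b\in S$, then every slow step satisfies
\[
w_Q\bigl((\sigma_{a-1},\sigma_a]\bigr)>b^d\theta_{j-1}/2-\mu\ \ge\ b^d\theta_{j-1}/4 .
\]
These intervals are disjoint, so $b/4$ slow steps would give $w_Q(S)>\theta_j$. Thus $\sigma_b\in S$ has
probability at most $1/8$, and a traversal has probability at most $1/8+1/8$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Fix $d\ge2$ and $\epsilon>0$. For all $T$, $M$, and $B$, there are arbitrarily large well-shaped meshes
in $\mathbb{R}^d$, the smallest with $O(T^{2d-1})$ vertices, on which every semiring program for $xA^T$
uses $\Omega(nT^{1-\epsilon}/(BM^{1/(2d-1)}))$ memory transfers.
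\end{theorem}

\begin{proof}
Reading $x$ takes $n/B$ transfers, so we may assume that $T$ is large. Choose an even
$b=\Theta(T^{\epsilon/(7d+9)})$. Let $\tau$ be the least power of $b^d$ with $\tau^\kappa\ge Mb^{6d+2}$.
Then $\tau\le M^{1/\kappa}b^{d+5}$. If $T<\tau b^2$, the claimed bound is $O(n/B)$ and holds on any mesh.
Otherwise let $\ell$ be the largest integer with $s_\ell b^2\le T$. Both $g$ and $\ell$ are bounded by
constants, and $\theta_0\ge2\mu$. Apply Lemma~\ref{lem:mesh} with $N$ any multiple of $s_\ell$. There are
$\Lambda=(N/s_\ell)^d$ boxes of height $\ell$, and $n=O(\Lambda b^{d\ell}\tau^\kappa)$. For $\Lambda=1$
this is $O(T^\kappa)$.

Let $S$ contain all segments. We claim that $w_Q(S)>\theta_\ell$ for every box $Q$ of height $\ell$.
Suppose not. Take a tour of $Q$, which has length $O(bs_\ell)\le T$, and continue along the edge of its
last pause for $T$ more steps. By Lemma~\ref{lem:parse}, the first $T$ steps of the image have a parse.
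Hence either the tour is traversed or some piece contains its whole last link. The first event has
probability at most $1/4$. For the second, the continuation makes
$O(Ts_\ell^{-d})=O(b^3s_\ell^{1-d})$ expected visits to any vertex. With (\ref{eq:visits}), the argument
for long pieces bounds its probability by $O(\theta_\ell b^{d+2}s_\ell^{-\kappa})=O(1/b)$. The two
probabilities sum to less than $1$, a contradiction.

The boxes are disjoint, so there are more than $\Lambda\theta_\ell/\mu\ge2$ segments. All but the last
contain at least $M/(2B)$ transfers. Since $b^\ell>T/(\tau b^3)$, the number of transfers is
\[
\Omega\!\left(\frac{\Lambda\theta_\ell}{b^{2d}B}\right)
=\Omega\!\left(\frac{n\,b^{\ell}}{b^{6d+1}B}\right)
=\Omega\!\left(\frac{nT}{b^{7d+9}\,B\,M^{1/\kappa}}\right).\qedhere
\]
\end{proof}

For $d=2$ and $T\ge M^{1/3}$, Theorems~\ref{thm:planar} and~\ref{thm:lower} agree to within a factor
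$T^\epsilon$ whenever $B=1$ or $n$ is polynomial in $T$.

\section{Applications and Related Work}

\subsection*{Applications of Repeated Updates}

Step~3 of {\sf Epoch} generates every vector $xA^t$ with $t\le\tau$, as a sum of contributions from the
cells. Writing them all out would be too expensive. Within the bounds of Lemma~\ref{lem:cost}, however,
we can accumulate any one combination $\sum_t\gamma_t\,xA^t$, or all $\tau+1$ inner products of the
vectors $xA^t$ with a stored vector. The first operation applies an arbitrary polynomial of degree $\tau$
in $A$, as needed for Jacobi and Chebyshev iteration.

The two operations together also give the conjugate gradient method, through its standard $s$-step
form~\cite{CG,Toledo}. Let $A$ be real, symmetric, and positive definite, and let $r$ and $p$ be the
current residual and search direction. For the next $\lfloor\tau/2\rfloor$ iterations, all residuals,
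directions, and corrections to the solution are combinations of $rA^t$ and $pA^t$ with $t\le\tau/2$. By
symmetry, their coefficients are determined by the inner products of $r$ and $p$ with $rA^t$ and $pA^t$
for $t\le\tau$, and they can be computed in cache. So $O(1)$ epochs perform all these iterations. In exact
arithmetic, $T$ iterations of unpreconditioned conjugate gradient on a well-shaped mesh therefore take
$O(1+n/B+nT/(BM^{1/(2d-1)}))$ transfers.

\subsection*{Related Work}

The closest earlier work is that of Leiserson, Rao, and Toledo~\cite{LRT}. The outline of {\sf Epoch} is
theirs: simulate locally, solve a small system for some unknown time series, and simulate again. Their
unknowns are the values at deleted vertices. Ours are linear combinations chosen by elimination, and the
delays $e_k$ keep the coupling step within the cost of a scan. Knight, Carson, and Demmel~\cite{KCD} extend
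blocking covers to matrices in which a low-rank part is given. We assume no such structure in $A$.

Hong and Kung~\cite{HK} introduced the pebbling method for I/O lower bounds, including the division of a
program into segments. It fixes the graph of arithmetic operations, so it does not constrain algorithms that
reassociate or precompute. Bender, Brodal, Fagerberg, Jacob, and Vicari~\cite{BBFJV} prove semiring lower
bounds for a single product with a general sparse matrix. Frigo and Strumpen~\cite{FS} give cache-oblivious
algorithms for repeated updates on regular grids. Demmel, Hoemmen, Mohiyuddin, and Yelick~\cite{DHMY} develop
matrix-powers algorithms whose savings depend on slowly growing neighborhoods; see~\cite{Acta} for a survey.

Several of our tools have relatives elsewhere. Van der Woude~\cite{vdW} characterizes the orders of the minors
of a generic transfer matrix by shortest systems of disjoint paths. Skeletons built from selected rows and
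columns are standard in numerical analysis~\cite{CGMR}, as is the low numerical rank of well-separated blocks
in the inverse of an elliptic operator~\cite{BH}. Theorem~\ref{thm:skeleton} is an exact analogue for arbitrary
weights, with divisibility by $z$ in the role of smallness. The dyadic splitting in Step~2 comes from online
multiplication~\cite{FiSt}. Cells with a bounded number of holes are familiar from approximate Voronoi
diagrams~\cite{AMM}, and the windows in Theorem~\ref{thm:planar} follow Baker's layering method~\cite{Baker}.

\begin{thebibliography}{99}\small

\bibitem{AV} A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related problems.
\emph{Commun. ACM} 31, 1988.

\bibitem{AMM} S.~Arya, T.~Malamatos, and D.~M. Mount. Space-time tradeoffs for approximate nearest neighbor
searching. \emph{J. ACM} 57, 2009.

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs.
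\emph{J. ACM} 41, 1994.

\bibitem{Acta} G.~Ballard, E.~Carson, J.~Demmel, M.~Hoemmen, N.~Knight, and O.~Schwartz. Communication lower
bounds and optimal algorithms for numerical linear algebra. \emph{Acta Numerica} 23, 2014.

\bibitem{BH} M.~Bebendorf and W.~Hackbusch. Existence of $\mathcal{H}$-matrix approximants to the inverse
FE-matrix of elliptic operators with $L^\infty$-coefficients. \emph{Numer. Math.} 95, 2003.

\bibitem{BBFJV} M.~A. Bender, G.~S. Brodal, R.~Fagerberg, R.~Jacob, and E.~Vicari. Optimal sparse matrix dense
vector multiplication in the I/O-model. In \emph{Proc. SPAA}, 2007.

\bibitem{BKTW} M.~A. Bender, B.~C. Kuszmaul, S.-H. Teng, and K.~Wang. Optimal cache-oblivious mesh layouts.
arXiv:0705.1033, 2007.

\bibitem{BEG} M.~Bern, D.~Eppstein, and J.~Gilbert. Provably good mesh generation.
\emph{J. Comput. Syst. Sci.} 48, 1994.

\bibitem{Carre} B.~A. Carr\'e. An algebra for network routing problems. \emph{J. Inst. Math. Appl.} 7, 1971.

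\bibitem{CGMR} H.~Cheng, Z.~Gimbutas, P.-G. Martinsson, and V.~Rokhlin. On the compression of low rank matrices.
\emph{SIAM J. Sci. Comput.} 26, 2005.

\bibitem{CG} A.~T. Chronopoulos and C.~W. Gear. $s$-step iterative methods for symmetric linear systems.
\emph{J. Comput. Appl. Math.} 25, 1989.

\bibitem{DHMY} J.~Demmel, M.~Hoemmen, M.~Mohiyuddin, and K.~Yelick. Avoiding communication in computing Krylov
subspaces. Technical Report UCB/EECS-2007-123, 2007.

\bibitem{DW} M.~Distel and D.~R. Wood. Tree-partitions with small bounded degree trees. arXiv:2210.12577, 2022.

\bibitem{FiSt} M.~J. Fischer and L.~J. Stockmeyer. Fast on-line integer multiplication.
\emph{J. Comput. Syst. Sci.} 9, 1974.

\bibitem{FLPR} M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran. Cache-oblivious algorithms.
In \emph{Proc. FOCS}, 1999.

\bibitem{FS} M.~Frigo and V.~Strumpen. Cache oblivious stencil computations. In \emph{Proc. ICS}, 2005.

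\bibitem{HQ} S.~Har-Peled and K.~Quanrud. Approximation algorithms for polynomial-expansion and low-density
graphs. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{HK} J.-W. Hong and H.~T. Kung. I/O complexity: The red-blue pebble game. In \emph{Proc. STOC}, 1981.

\bibitem{KCD} N.~Knight, E.~Carson, and J.~Demmel. Exploiting data sparsity in parallel matrix powers
computations. In \emph{Proc. PPAM}, 2013.

\bibitem{LRT} C.~E. Leiserson, S.~Rao, and S.~Toledo. Efficient out-of-core algorithms for linear relaxation
using blocking covers. \emph{J. Comput. Syst. Sci.} 54:332--344, 1997. Preliminary version in FOCS 1993.

\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Geometric separators for finite-element
meshes. \emph{SIAM J. Sci. Comput.} 19, 1998.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B} 36, 1984.

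\bibitem{Toledo} S.~Toledo. \emph{Quantitative Performance Modeling of Scientific Computations and Creating
Locality in Numerical Algorithms}. PhD thesis, MIT, 1995.

\bibitem{vdW} J.~W. van der Woude. On the structure at infinity of a structured system.
\emph{Linear Algebra Appl.} 148, 1991.

\end{thebibliography}

\end{document}
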